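\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}

\title{Polar parts and Bosch-Lütkebohmert-Raynaud's Conjecture I}
\author{Claude}
\date{Autonomous unpublished manuscript}

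\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an excellent Dedekind scheme of characteristic $p>0$ with function
field $K$. Bosch, Lütkebohmert and Raynaud conjectured that a smooth commutative
algebraic $K$-group containing no copy of $\Ga$ has a Néron lft-model over $S$.
By work of Overkamp and Suzuki, this is true when the residue fields of $S$ are
perfect, and false when they are imperfect, $S$ is infinite and
$[K:K^p]<\infty$. We give short proofs of both statements. The first reduces to
the fact that, at almost every point of $S$, the solutions of a system of
$p$-polynomials defining such a group have only finitely many polar parts. The
second follows from the computation of one tangent vector. Relative perfection,
duality, permawound groups and cohomological purity are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

Fix a prime $p$ and an excellent Dedekind scheme $S$ over $\F_p$, with function
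field $K$. A \emph{Néron lft-model} of a smooth commutative algebraic $K$-group
$G$ is a smooth separated $S$-group scheme $\mathscr{N}$ with generic fibre $G$
such that the restriction map $\mathscr{N}(T)\to G(T_K)$ is bijective for every
smooth $S$-scheme $T$. Over the local ring of $S$ at a closed point, such a
model exists precisely when $G$ contains no copy of $\Ga$
\cite[Chapter 10.2, Theorem 2]{BLR}. When $S$ has infinitely many closed points,
it is not clear that these local models are the localisations of a single scheme
locally of finite type over $S$. That they should be is the content of the
following prediction.

\begin{conjecture}[{\cite[Chapter 10.3, Conjecture I]{BLR}}]
Every smooth commutative algebraic $K$-group without a subgroup isomorphic to
$\Ga$ has a Néron lft-model over $S$.
\end{conjecture}

For semiabelian varieties this is classical. The difficulty comes from the
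imperfection of $K$: there are unipotent groups of positive dimension which do
not contain $\Ga$, and the affine subgroup in Chevalley's theorem may fail to be
smooth. The answer turns out to depend on the residue fields of $S$.

\begin{theorem}[{Overkamp--Suzuki \cite{OS}; see also \cite[Theorem 1.2]{Ov}}]
\label{mainthm}\mbox{}\\
(i) If the residue fields of $S$ at closed points are perfect, then Conjecture I
is true over $S$.\\
(ii) Suppose that $[K:K^p]<\infty$, that $S$ has infinitely many closed points,
and that one (equivalently, each) of them has imperfect residue field. Then some
smooth connected commutative algebraic $K$-group $G$ with $\Hom_K(\Ga,G)=0$ has
no Néron lft-model over $S$.
\end{theorem}

In (ii) one cannot do without infinitely many closed points, since finitely many
local models can always be glued.

We know of two earlier proofs. The one in \cite{OS} is built on the duality
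theory of relatively perfect unipotent groups. In the second \cite{Ov}, Overkamp
derives (i) from Rosengarten's ubiquity and rigidity theorems for permawound
groups \cite{Ros}. They reduce the unipotent case to Oesterlé's group
$(\mathrm{Res}_{K^{1/p}/K}\Gm)/\Gm$, and non-smooth kernels are handled by
iterated Weil restriction along Frobenius. For (ii), he applies Shiho's purity
theorem for logarithmic Hodge--Witt sheaves to a family of groups $\bnu_1(q)_K$.

This article contains a third proof (Theorems \ref{nonexthm} and \ref{exthm}),
which differs from these in the following ways:
\begin{itemize}
\item For (i), we spread $G$ out to any smooth group scheme $\mathscr{G}$ and
show that the group of \emph{polar parts} $G(K_s)/\mathscr{G}(R_s)$ is finitely
generated for almost all $s$. Here $R_s$ is the strict Henselization at $s$ and
$K_s$ is its fraction field. The main step (Proposition \ref{keyprop}) is a
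calculation with Laurent series. It applies to all subgroups of vector groups
not containing $\Ga$, smooth or not, so these groups need not be classified or
embedded into special ones. The dévissage then takes place among abstract
Abelian groups, and no global Néron model is used as an input.
\item For (ii), we treat the same groups $\bnu_1(q)_K$ as in \cite{Ov}. For each
closed point $s$ we write down a rational curve through the origin whose tangent
vector has a pole at $s$, but would have to lie in the Lie algebra of a Néron
lft-model. This Lie algebra is a coherent sheaf, so this cannot happen for
infinitely many $s$.
\end{itemize}

Like the earlier proofs, ours uses the local existence theorem and the classical
structure theory of commutative algebraic groups; the statements are listed in
Section \ref{classicalsec}. We also borrow several arguments, each of which is
proved in full below. The Verschiebung argument in Lemma \ref{filtlem} is
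Rosengarten's \cite[Section 2]{Ros}. The change of variables which begins the
proof of Proposition \ref{keyprop} is due to Tits (see
\cite[Lemma B.1.7]{CGP}), and principal parts are already used to bound points
over a fixed local field in \cite[Chapitre VI]{Oes} and
\cite[Chapter 10.2]{BLR}. Proposition \ref{critprop} is a variant of
\cite[Chapter 10.1, Proposition 9]{BLR}, which also identifies the Lie algebra
as the obstruction to gluing; finite generation plays a similar role in
\cite[Proposition 5.4]{Ov}. The new ingredients are the finiteness in
Proposition \ref{keyprop}, its use through Lemma \ref{kernellem}, and the curve
in Theorem \ref{nonexthm}. We do not discuss Conjecture II of \cite{BLR}, nor
the further results on weakly permawound groups in \cite{Ov}.

\subsection{Notation}

All group schemes are commutative. An \emph{algebraic group} is a group scheme
of finite type over a field, which is $K$ unless stated otherwise; it need not
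be smooth or connected. Quotients of smooth algebraic groups are smooth. We call
$G$ \emph{wound} if $\Hom_K(\Ga,G)=0$. As every non-zero quotient of $\Ga$ is
isomorphic to $\Ga$, this means that $G$ has no subgroup isomorphic to $\Ga$.

The scheme $S$ is connected and of dimension one. The letter $s$ denotes a
closed point of $S$, with local ring $\Og_s$ and residue field $\kappa(s)$. We
write $R_s$ for a strict Henselization of $\Og_s$ and $K_s$ for its fraction
field. \emph{Almost all} means all but finitely many.

\section{Wound groups}
\subsection{Classical results}\label{classicalsec}

Besides standard scheme theory, we shall use the following facts.
\begin{itemize}
\item[(A)] A smooth wound algebraic group over the fraction field of an
excellent discrete valuation ring has a Néron lft-model over that ring
\cite[Chapter 10.2, Theorem 2]{BLR}.
\item[(B)] A smooth connected algebraic group is an extension of an Abelian
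variety by an affine algebraic group, which need not be smooth
\cite[Chapter 9.2, Theorem 1]{BLR}. An affine algebraic group is an extension of
a unipotent group by a group of multiplicative type, that is, by a closed
subgroup of a torus \cite[IV, \S3, Théorème 1.1]{DG}.
\item[(C)] We have $\Ext^1_K(\Ga,T)=0$ for every torus $T$
\cite[Exposé XVII, Théorème 6.1.1]{SGA3}.
\item[(D)] The Verschiebung $V_U\colon U^{(p)}\to U$ of an affine algebraic
group is functorial in $U$. If $U$ is unipotent, some iterate
$V^n_U\colon U^{(p^n)}\to U$ is zero. If $V_U=0$, then $U$ is the kernel of a
homomorphism of vector groups $\Ga^n\to\Ga^m$
\cite[IV, \S3, no.~4, Théorème 6.6 and Corollaire 6.8]{DG}.
\item[(E)] Let $Z^q\subseteq\Omega^q_K$ be the group of closed absolute
differential $q$-forms. The Cartier operator $C\colon Z^q\to\Omega^q_K$ is
additive and surjective, satisfies $C(a^p\omega)=aC(\omega)$, and fixes the
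forms $\dlog a_1\wedge\dots\wedge\dlog a_q$ \cite[Chapter 9]{GS}.
\end{itemize}

Apart from (A), the excellence of $S$ enters only through the next lemma, which
is well known.

\begin{lemma}\label{froblem}
If some $\kappa(s)$ is perfect, then $[K:K^p]\leq p$. If $[K:K^p]<\infty$, then
$A$ is a finite $A^p$-module for each non-empty affine open
$\Spec A\subseteq S$.
\end{lemma}

\begin{proof}
The completion $\widehat{K}\cong\kappa(s)(\!(\pi)\!)$ of $K$ at $s$ is separable
over $K$ by excellence. Hence $[K:K^p]\leq[\widehat{K}:\widehat{K}^p]$, and the
right hand side equals $p$ when $\kappa(s)$ is perfect. For the second claim,
$A^{1/p}$ is the integral closure of the excellent ring $A$ in the finite
extension $K^{1/p}$ of $K$, so it is finite over $A$.
\end{proof}

\subsection{A filtration}

\begin{lemma}\label{filtlem}
A smooth wound algebraic group $G$ has closed subgroups
$0=G_0\subseteq G_1\subseteq\dots\subseteq G_d$ such that\\
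(i) $G_1$ is of multiplicative type,\\
(ii) for $1\leq i<d$, the group $G_{i+1}/G_i$ is wound and is the kernel of a
homomorphism of vector groups, and\\
(iii) $G/G_d$ is proper.
\end{lemma}

\begin{proof}
Applying (B) to $G^0$, we find affine subgroups $G_1\subseteq L\subseteq G$ such
that $G/L$ is proper, $L/G_1$ is unipotent, and $G_1$ embeds into a torus $T$.
The outer terms of the exact sequence
$$\Hom_K(\Ga,T/G_1)\to\Ext^1_K(\Ga,G_1)\to\Ext^1_K(\Ga,T)$$
vanish, the last one by (C). So every homomorphism $\Ga\to L/G_1$ lifts to $L$,
and $L/G_1$ is wound.

By (D), it remains to show that a wound unipotent group $U$ has a finite
filtration whose successive quotients are wound with zero Verschiebung. We use
induction on an integer $n$ with $V_U^n=0$; for $n\leq1$ there is nothing to
prove. The image of $V_U^{n-1}$ has zero Verschiebung. Among the closed
subgroups of $U$ which contain this image and have zero Verschiebung, let $H$ be
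one of maximal dimension. Then $H$ is wound and $V^{n-1}_{U/H}=0$, so we only
have to see that $U/H$ is wound. Otherwise there is a subgroup
$H\subseteq E\subseteq U$ with $E/H\cong\Ga$. The map $V_E$ vanishes on
$H^{(p)}$, so it factors through $(E/H)^{(p)}\cong\Ga$. As $E$ is wound, we get
$V_E=0$, against the choice of $H$.
\end{proof}

\section{Polar parts}
\subsection{Formal properties}

\begin{definition}
Let $G$ be a smooth algebraic group, and extend it to a smooth separated group
scheme $\mathscr{G}$ of finite type over a dense open subset of $S$. For $s$ in
that subset, the \emph{group of polar parts} of $G$ at $s$ is
$$\Phi_s(G):=G(K_s)/\mathscr{G}(R_s).$$
\end{definition}

Two choices of $\mathscr{G}$ agree over a dense open subset of $S$, and a
homomorphism $\alpha\colon G\to H$ extends to the chosen models over such a
subset. Hence $\Phi_s(G)$ and $\Phi_s(\alpha)$ are unambiguous in any assertion
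about almost all $s$ involving finitely many groups and homomorphisms. For
instance, $\Phi_s(\Ga^n)=(K_s/R_s)^n$.

\begin{lemma}\label{exactlem}
(i) If $0\to G'\to G\to G''\to0$ is an exact sequence of smooth algebraic
groups, then $0\to\Phi_s(G')\to\Phi_s(G)\to\Phi_s(G'')$ is exact for almost all
$s$.\\
(ii) If $G$ is smooth and proper, then $\Phi_s(G)=0$ for almost all $s$.\\
(iii) If $T$ is a torus, then $\Phi_s(T)\cong\Z^{\dim T}$ for almost all $s$.
\end{lemma}

\begin{proof}
(i) Over a dense open subset of $S$, the map $\mathscr{G}\to\mathscr{G}''$ is
smooth and surjective with kernel $\mathscr{G}'$. As $R_s$ is strictly
Henselian, the sequence
$0\to\mathscr{G}'(R_s)\to\mathscr{G}(R_s)\to\mathscr{G}''(R_s)\to0$ is then
exact. It injects into the exact sequence $0\to G'(K_s)\to G(K_s)\to G''(K_s)$,
and the snake lemma applies.

(ii) The model $\mathscr{G}$ is proper over a dense open subset of $S$, so this
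is the valuative criterion.

(iii) The torus splits over a finite separable extension of $K$, which is
unramified at almost all $s$. For almost all $s$, its model therefore becomes
isomorphic to $\Gm^{\dim T}$ over $R_s$, and $K_s^\times/R_s^\times=\Z$.
\end{proof}

Part (i) says nothing about homomorphisms whose kernel is not smooth. The
following lemma takes its place.

\begin{lemma}\label{kernellem}
Let $\alpha\colon G\to H$ and $\alpha'\colon G'\to H'$ be homomorphisms of
smooth algebraic groups whose kernels are isomorphic as group schemes. Then
$\ker\Phi_s(\alpha)\cong\ker\Phi_s(\alpha')$ for almost all $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{exactlem}(i), we may replace $H$ and $H'$ by the images of
$\alpha$ and $\alpha'$. Let $N$ be the common kernel, and let $E$ be the
quotient of $G\times G'$ by the antidiagonal copy of $N$. Then $E$ is smooth,
and there are exact sequences
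$$0\to G'\to E\to H\to0\qquad\text{and}\qquad 0\to G\to E\to H'\to0$$
in which $E\to H$ restricts to $\alpha$ on $G$, and $E\to H'$ restricts to
$\alpha'$ on $G'$. For almost all $s$, Lemma \ref{exactlem}(i) identifies both
$\ker\Phi_s(\alpha)$ and $\ker\Phi_s(\alpha')$ with the intersection of the
subgroups $\Phi_s(G)$ and $\Phi_s(G')$ of $\Phi_s(E)$.
\end{proof}

\subsection{Systems of \texorpdfstring{$p$}{p}-polynomials}

We now come to the main step.

\begin{proposition}\label{keyprop}
Assume that the fields $\kappa(s)$ are perfect. Let $f\colon\Ga^n\to\Ga^m$ be a
homomorphism over $K$ with wound kernel. Then, for almost all $s$, the map
$$\Phi_s(f)\colon(K_s/R_s)^n\to(K_s/R_s)^m$$
has finite kernel.
\end{proposition}

\begin{proof}
We may assume $n\geq1$. Write $f(x)=f_1(x_1)+\dots+f_n(x_n)$, where each $f_i$
is a $p$-polynomial in one variable with coefficients in $K^m$. No $f_i$ is
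zero, since $\ker f$ is wound. Let $c_iX^{h_i}$ be the leading term of $f_i$, so
that $c_i\in K^m$ and $h_i$ is a power of $p$. The \emph{principal part} of $f$
is
$$P(x):=c_1x_1^{h_1}+\dots+c_nx_n^{h_n}.$$
After composing $f$ with an automorphism of $\Ga^n$, we may assume that
$\sum_ih_i$ is as small as possible. Put $h:=\max_ih_i$.

\medskip
\emph{Step 1: $P$ is injective on $K^n$.} Suppose that $P(a)=0$ with $a\neq0$.
Among the indices with $a_j\neq0$, choose $j$ with $h_j$ maximal. Substitute
$a_jx_j$ for $x_j$, and $x_i+a_ix_j^{h_j/h_i}$ for $x_i$ whenever $i\neq j$ and
$a_i\neq0$. This is an automorphism of $\Ga^n$ which does not change $f_i$ for
$i\neq j$. The new $f_j$ has degree at most $h_j$, and its coefficient in degree
$h_j$ is $P(a)=0$. This contradicts the minimality of $\sum_ih_i$.

\medskip
\emph{Step 2: $P$ is injective on $(K/\Og_s)^n$ for almost all $s$.} Choose a
non-empty affine open $\Spec A\subseteq S$ such that $f$ has coefficients in
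$A^m$. Let $a\in A$ act on $K^n$ by $a\cdot x:=(a^{h/h_i}x_i)_i$, and on $K^m$
by multiplication with $a^h$. Then $P$ is $A$-linear:
\begin{equation}\label{homog}
P(a\cdot x)=a^hP(x).
\end{equation}
For this action, $A^m$ is a finite $A$-module by Lemma \ref{froblem}. By Step 1,
the submodule $\Lambda:=P^{-1}(A^m)$ of $K^n$ embeds into $A^m$, so it is
finitely generated. Hence $\Lambda\subseteq\Og_s^n$ for almost all
$s\in\Spec A$. We fix such an $s$ for the rest of the proof. If $x\in K^n$ and
$P(x)\in\Og_s^m$, then $a\cdot x\in\Lambda$ for some $a\in A$ which is a unit at
$s$. Therefore $x\in\Og_s^n$, as claimed.

\medskip
\emph{Step 3: $P$ is injective on $(K_s/R_s)^n$.} Let $\pi\in\Og_s$ be a
uniformiser, put $\kappa:=\kappa(s)$, and let $k$ be the residue field of $R_s$.
The completions of $\Og_s\subseteq R_s$ are
$\kappa[\![\pi]\!]\subseteq k[\![\pi]\!]$, so
$$K_s/R_s=k(\!(\pi)\!)/k[\![\pi]\!]=k\otimes_\kappa(K/\Og_s).$$
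Write the coordinates of $x\in(K_s/R_s)^n$ as finite sums
$x_i=\sum_{j\geq1}x_{ij}\pi^{-j}$ with $x_{ij}\in k$. Then
\begin{equation}\label{expansion}
P(x)=\sum_{i,j}x_{ij}^{h_i}\,e_{ij},\qquad\text{where }
e_{ij}:=c_i\pi^{-jh_i}\in(K/\Og_s)^m.
\end{equation}
Since $\kappa$ is \emph{perfect}, each of its elements is an $h_i$-th power.
Thus Step 2 says exactly that the $e_{ij}$ are linearly independent over
$\kappa$. They remain linearly independent over $k$, and the claim follows.

\medskip
\emph{Step 4: If $x\in\ker\Phi_s(f)$, then $x_{ij}=0$ for $j>h/h_i$.} Let
$\nu\geq0$ be the least integer such that, for all $i$, the pole order of $x_i$
is at most $\nu h/h_i$. In the notation of Step 2, this is the least $\nu$ with
$\pi^\nu\cdot x=0$. The terms of $f-P$ have integral coefficients and degree at
most $h_i/p$ in $x_i$. So $P(x)=-(f-P)(x)$ has pole order at most $\nu h/p$.
With $\mu:=\lceil\nu/p\rceil$, the identity \eqref{homog} gives
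$$P(\pi^\mu\cdot x)=\pi^{\mu h}P(x)=0,$$
whence $\pi^\mu\cdot x=0$ by Step 3. Thus $\nu\leq\lceil\nu/p\rceil$, which
forces $\nu\leq1$.

\medskip
\emph{Step 5: Conclusion.} We are left with finitely many unknowns
$x_{ij}\in k$, where $1\leq j\leq h/h_i$. By \eqref{expansion}, the equation
$f(x)=0$ reads
$$\sum_{i,j}x_{ij}^{h_i}\,e_{ij}
=\sum_{i,j}\ \sum_{1\leq p^l<h_i}x_{ij}^{p^l}\,v_{ijl}$$
with vectors $v_{ijl}\in(K_s/R_s)^m$ not depending on $x$. As the $e_{ij}$ are
linearly independent, we may apply $k$-linear forms dual to them. This yields
relations expressing each $x_{ij}^{h_i}$ as a fixed $k$-linear combination of
the powers $x_{i'j'}^{p^l}$ with $p^l<h_{i'}$. Give $x_{ij}$ the weight $h/h_i$.
Then each relation rewrites the monomial $x_{ij}^{h_i}$, of weight $h$, in terms
of monomials of smaller weight. By induction on the weight, the quotient of the
polynomial ring $k[x_{ij}]$ by these relations is spanned by the monomials of
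degree less than $h_i$ in each $x_{ij}$. It is therefore finite-dimensional, and
the relations have only finitely many solutions in $k$.
\end{proof}

\noindent\textbf{Example.} Let $S=\Spec\F_p[t]$ and
$f=\sum_{i=0}^{p-1}t^ix_i^p-x_{p-1}$, whose kernel is Oesterlé's group. At the
point $t=0$, Step 4 leaves the polar parts $x_i=a_i/t$. The relations of Step 5
are $a_i^p=0$ for $i<p-1$ and $a_{p-1}^p=a_{p-1}$. So
$\ker\Phi_s(f)\cong\Z/p\Z$, in agreement with
\cite[Chapter 10.1, Example 11]{BLR}.

\section{Groups without Néron lft-models}

This section is independent of the previous one. Assume that
$[K:K^p]=p^r<\infty$. All differentials are taken over $\F_p$.

\begin{lemma}\label{basislem}
For every $s$ we have $[\kappa(s):\kappa(s)^p]=p^{r-1}$; in particular,
$\kappa(s)$ is imperfect if and only if $r\geq2$. Moreover, $\Omega^1_{\Og_s}$
has a basis $\rmd t_1,\dots,\rmd t_r$, where $t_1$ is a uniformiser and
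$t_2,\dots,t_r$ are units of $\Og_s$.
\end{lemma}

\begin{proof}
By Lemma \ref{froblem}, $\Og_s$ is finite, hence free of rank $p^r$, over the
discrete valuation ring $\Og_s^p$ of $p$-th powers. Let $t_1$ be a uniformiser
of $\Og_s$. Then $\Og_s/t_1^p\Og_s$ has dimension $p^r$ over $\kappa(s)^p$, and
it is a successive extension of $p$ copies of $\kappa(s)$. This gives the first
claim. Let $t_2,\dots,t_r$ lift a $p$-basis of $\kappa(s)$. By Nakayama's lemma,
the monomials $t_1^{i_1}\cdots t_r^{i_r}$ with $0\leq i_1,\dots,i_r<p$ form a
basis of $\Og_s$ over $\Og_s^p$, and the second claim follows.
\end{proof}

Let $1\leq q\leq r$. We make the group $Z^q$ of closed $q$-forms into a
$K$-vector space by $a\ast\omega:=a^p\omega$. It has a finite basis
$\eta_1,\dots,\eta_n$, which identifies the associated vector group with
$\Ga^n$. Let $\bnu_1(q)_K$ be the kernel of the homomorphism
\begin{equation}\label{nueq}
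(x_1,\dots,x_n)\mapsto\sum_ix_i\,C(\eta_i)-\sum_ix_i^p\,\eta_i
\end{equation}
from this vector group to the one associated with $\Omega^q_K$ (with its usual
vector space structure). This is the group of the same name in
\cite[Section 2.2]{Ov}, written in coordinates. Its $K$-points are the forms
$\omega=\sum_ix_i\ast\eta_i\in Z^q$ with $C(\omega)=\omega$, and its Lie algebra
is a subspace of $(Z^q,\ast)$.

\begin{lemma}\label{nulem}
The algebraic group $\bnu_1(q)_K$ is smooth and wound.
\end{lemma}

\begin{proof}
The differential of \eqref{nueq} is $C$, which is surjective by (E), so the
kernel is smooth. A non-zero homomorphism $\Ga\to\bnu_1(q)_K$ would be given by
polynomials $x_i(X)$ whose maximal degree $e$ is positive. Let $a_i$ be the
coefficient of $X^e$ in $x_i(X)$. The coefficient of $X^{pe}$ in \eqref{nueq}
gives $\sum_ia_i\ast\eta_i=0$. So all $a_i$ vanish, which is absurd.
\end{proof}

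In view of the last two lemmas, the following result implies Theorem
\ref{mainthm}(ii).

\begin{theorem}[{Cf. \cite[Theorem 4.4]{Ov}}]\label{nonexthm}
Let $S$ have infinitely many closed points, and let $2\leq q\leq r$. Then
neither $\bnu_1(q)_K$ nor its identity component has a Néron lft-model over $S$.
\end{theorem}

\begin{proof}
Let $G$ be either group, and suppose that it has a Néron lft-model
$\mathscr{N}$. Then $\Lie\mathscr{N}$ is a locally free $\Og_S$-module of finite
rank with generic fibre $\Lie G\subseteq(Z^q,\ast)$. Over a non-empty affine
open subset of $S$ it is generated by finitely many forms, each of which lies in
$\Omega^q_{\Og_s}$ for almost all $s$. Since $S$ is infinite, we can choose a
closed point $s$ at which the stalk satisfies
\begin{equation}\label{lieincl}
(\Lie\mathscr{N})_s\subseteq\Omega^q_{\Og_s}.
\end{equation}
Take $t_1,\dots,t_r$ as in Lemma \ref{basislem}, and put
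$$u:=t_q,\qquad\beta:=\dlog t_1\wedge\dots\wedge\dlog t_{q-1},\qquad
\omega_j:=u^{j-1}\rmd u\wedge\beta\in Z^q\quad(1\leq j\leq p).$$
Let $\Spec A$ be an open neighbourhood of $s$ with $u\in A$, and consider the
smooth $S$-scheme $T:=\Spec A[z,(1-z^pu)^{-1}]$. Define a morphism $\phi$ from
$T_K$ to the vector group of $(Z^q,\ast)$ by
$$\phi(z):=\sum_{j=1}^p\frac{z^j}{1-z^pu}\ast\omega_j.$$
For $z\in T_K(K)$, the identity $1+w+\dots+w^{p-1}=(1-w)^{p-1}$ gives
$$\phi(z)=\frac{z^p\sum_{j=1}^p(z^pu)^{j-1}}{(1-z^pu)^p}\,\rmd u\wedge\beta
=\frac{z^p\,\rmd u}{1-z^pu}\wedge\beta=-\dlog(1-z^pu)\wedge\beta,$$
and this form is fixed by $C$. Now $T_K$ is integral, its $K$-points are dense,
and $\phi(0)=0$. Hence $\phi$ factors through the identity component of
$\bnu_1(q)_K$, and so through $G$.

By the mapping property, $\phi$ extends to a morphism $T\to\mathscr{N}$. This
morphism takes the section $z=0$ to the unit section, because $\mathscr{N}$ is
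separated. Its derivative along $z=0$ therefore takes $\partial/\partial z$ to a
section of $\Lie\mathscr{N}$ over $\Spec A$. By the definition of $\phi$, that
section is
$$\omega_1=\frac{\rmd t_q\wedge\rmd t_1\wedge\dots\wedge\rmd t_{q-1}}
{t_1\cdots t_{q-1}}.$$
As $q\geq2$, the uniformiser $t_1$ occurs in the denominator. So
$\omega_1\notin\Omega^q_{\Og_s}$, contradicting \eqref{lieincl}.
\end{proof}

\noindent\textbf{Remark.} In \cite{Ov}, purity is used to determine the residues
at $s$ of all logarithmic forms. The proof above exploits the same phenomenon,
but it needs only one family of logarithmic forms whose residue is not constant.

\section{Existence of Néron lft-models}

In this section the fields $\kappa(s)$ are perfect. We shall prove Theorem
\ref{mainthm}(i), which reads as follows.

\begin{theorem}\label{exthm}
Every smooth wound algebraic group over $K$ has a Néron lft-model over $S$.
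\end{theorem}

The link with polar parts is the following criterion.

\begin{proposition}\label{critprop}
Let $G$ be a smooth wound algebraic group such that $\Phi_s(G)$ is finitely
generated for almost all $s$. Then $G$ has a Néron lft-model over $S$.
\end{proposition}

\begin{proof}
Choose the model $\mathscr{G}$ over a dense open $S'\subseteq S$ so small that
$\Phi_s(G)$ is finitely generated for all $s\in S'$. For each $s\in S$, let
$\mathscr{N}_s$ be the Néron lft-model of $G$ over $\Og_s$, which exists by (A).

We claim that, for $s\in S'$, the canonical homomorphism
$\iota\colon\mathscr{G}_{\Og_s}\to\mathscr{N}_s$ is an open immersion. The
residue field $k$ of $R_s$ is algebraically closed. We have
$G(K_s)=\mathscr{N}_s(R_s)$ by the mapping property, and this group surjects
onto $\mathscr{N}_s(k)$ by smoothness. So
$\mathscr{N}_s(k)/\iota(\mathscr{G}(k))$ is a quotient of $\Phi_s(G)$, and is
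finitely generated. Let $Q$ be the cokernel of the map
$\mathscr{G}_k^0\to(\mathscr{N}_s)_k^0$ between identity components; it is a
smooth connected algebraic $k$-group. As $\mathscr{G}_k$ has finitely many
components, $Q(k)$ is finitely generated too. For a prime $\ell\neq p$,
multiplication by $\ell$ on $Q$ is étale, hence surjective. A finitely generated
$\ell$-divisible group is finite, so $Q=0$. Both special fibres have dimension
$\dim G$, and it follows that $\iota_k$ has finite kernel. Thus $\iota$ is a
quasi-finite separated morphism of normal schemes which is an isomorphism on
their dense generic fibres. The claim now follows from Zariski's main theorem.

It remains to glue the missing components onto $\mathscr{G}$. Let $s\in S$, and
let $Y$ be a connected component of the special fibre of $\mathscr{N}_s$ which
does not lie in $\mathscr{G}$ (any component, if $s\notin S'$). Being a
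connected component of a group scheme locally of finite type over a field, $Y$
is quasi-compact. So the open subscheme $G\cup Y$ of $\mathscr{N}_s$ is of
finite type over $\Og_s$, and it extends to a scheme $X_Y$ of finite type over
an open neighbourhood $S_Y$ of $s$. After removing finitely many points other
than $s$ from $S_Y$, we have $S_Y\setminus\{s\}\subseteq S'$, and the identity
of $G$ extends to an isomorphism between $X_Y$ and $\mathscr{G}$ over
$S_Y\setminus\{s\}$. Glue all the $X_Y$, for all $s$, to $\mathscr{G}$ along
these isomorphisms. The result is a scheme $\mathscr{N}$, locally of finite type
over $S$, such that
$$\mathscr{N}\times_S\Spec\Og_s=\mathscr{N}_s\qquad\text{for every }s.$$
In particular, $\mathscr{N}$ is smooth and separated over $S$.

Let $T$ be a smooth $S$-scheme and $\phi\colon T_K\to G$ a $K$-morphism.
Extensions of $\phi$ to open subsets of $T$ are unique, as $T$ is flat and
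$\mathscr{N}$ is separated. To construct an extension we may therefore assume
that $T$ is of finite type. For each $s$, the morphism $\phi$ extends over
$\Spec\Og_s$, hence over an open neighbourhood of $s$, and these extensions
glue. So $\mathscr{N}$ has the mapping property, which also extends the group
law of $G$ to $\mathscr{N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exthm}]
Let $G$ be smooth and wound, and choose $G_0\subseteq\dots\subseteq G_d$ as in
Lemma \ref{filtlem}. We obtain a chain of \emph{smooth} algebraic groups
$$G=G/G_0\xrightarrow{\ \alpha_0\ }G/G_1\xrightarrow{\ \alpha_1\ }\cdots
\xrightarrow{\ \alpha_{d-1}\ }G/G_d.$$
The following statements hold for almost all $s$.
\begin{itemize}
\item The kernel $G_1$ of $\alpha_0$ is also the kernel of $T\to T/G_1$ for some
torus $T$. So $\ker\Phi_s(\alpha_0)$ is finitely generated, by Lemmas
\ref{kernellem} and \ref{exactlem}(iii).
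\item For $1\leq i<d$, the kernel of $\alpha_i$ is wound and is also the kernel
of a homomorphism of vector groups. So $\ker\Phi_s(\alpha_i)$ is finite, by
Lemma \ref{kernellem} and Proposition \ref{keyprop}.
\item We have $\Phi_s(G/G_d)=0$ by Lemma \ref{exactlem}(ii).
\end{itemize}
Hence $\Phi_s(G)$ is finitely generated for almost all $s$, and Proposition
\ref{critprop} completes the proof.
\end{proof}

\end{document}
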